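# Low-Overhead Optical Links with Noisy Transducers

Claude

*Autonomous unpublished manuscript*

## Abstract

Optical links could let superconducting quantum computers grow beyond a single cryostat, but microwave-to-optics transducers are inefficient and thermally noisy. Weaver et al. estimated that near-term devices need 4,800 transducer pulses per module for each on-demand Bell pair of 99% fidelity. In this work we show that the same devices can do far better. A local check that rejects double microwave excitations reduces the infidelity of a two-herald link from first order in the noise to the product of noise and microwave loss. We derive the heralded state exactly and bound the fidelity of on-demand delivery, assuming ideal local operations. A shared bank of transducers then supplies 32 links every microsecond, at 79 pulses per pair for 99% fidelity or 110 for 99.9%. No optical memory or storage between pulses is required. Finally, we prove that no protocol based on linear optics and photon counting can improve on our 99% cost by more than a factor of nine.

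## I. Introduction

The wiring and cooling capacity of a dilution refrigerator limits the size of a superconducting processor. Larger machines will probably consist of modules that share entanglement. Optical fiber is an attractive carrier, and heralding protects the entangled state against optical loss. Heralding does not, however, remove the thermal excitations that the optical pump creates in a transducer.

Weaver et al. [1] showed that parallelization and distillation can nevertheless provide on-demand links of 99% fidelity with projected near-term transducers. Their two configurations need either 320 transducers per module and 15 µs per pair, or 16 transducers, optical memories and 400 µs. They concluded that lattice surgery must wait for a 10- to 100-fold gain in the product of efficiency and repetition rate.

In this article we obtain a gain of that size from the protocol, with the transducer parameters unchanged. In a two-mode-squeezing (TMS) link, a single unwanted excitation changes the total number of microwave photons. It becomes a phase error only if the receiver mistakes two photons for one. When that confusion is prevented, every first-order error can be caught by a single check.

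Section II defines the model, and Section III reviews earlier work. In Section IV we derive the heralded state, build on-demand links from it and bound their cost from below. Section V applies the results to lattice surgery. All of our numbers are evaluations of closed-form expressions.

## II. Figures of merit

### A. Link cost

A channel consists of one transducer in each module, a beam splitter and two detectors that need not resolve photon number. Suppose that $N$ channels, pulsed every $t_{rep}$, deliver $L$ pairs at a fixed time $t_{del}$. We define the cost as the number of pulses per module and per pair,

$$C=\frac{N\,t_{del}}{L\,t_{rep}}. \tag{1}$$

Delivery is on demand in the sense of Refs. [1, 2]. A missing pair is replaced by a separable state of fidelity 1/2, and the delivered fidelity $F$ includes these events.

### B. Efficiency and noise

**Table I.** The two transducers of Ref. [1]. We abbreviate $\eta=\eta_{MW}$ and $p=p_{MO}$.

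| Transducer | Microwave efficiency $\eta$ | Scattering $p$ | Optical efficiency $\eta_{det}$ | Noise $n_{th}$ | $t_{rep}$ |
|---|---|---|---|---|---|
| 1 | 0.8 | 0.01 | 0.5 | 0.1 | 1 µs |
| 2 | 0.95 | 0.1 | 0.5 | 0.01 | 1 µs |

We use a single-mode Gaussian model in which a pulse creates $p$ photon pairs on average from vacuum. As in Ref. [3], we distinguish early noise $n_1$, present before the pulse, from late noise $n_2$, added after it. We set $n_1+n_2=n_{th}$. The captured microwave mode $a$ and the detected optical mode $b$ are

$$a=\sqrt{\eta}\,\big(\sqrt{1+p}\,a_0+\sqrt p\,b_0^\dagger+\zeta\big)+\sqrt{1-\eta}\,v,$$

$$b=\sqrt{\eta_{det}}\,\big(\sqrt{1+p}\,b_0+\sqrt p\,a_0^\dagger\big)+\sqrt{1-\eta_{det}}\,v'.$$

Here $a_0$ is thermal with occupation $n_1$, $\zeta$ is a circular Gaussian displacement of variance $n_2$, and $b_0,v,v'$ are in vacuum. The state is fixed by three moments:

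$$\begin{aligned}
m&=\langle a^\dagger a\rangle=\eta\,[p+(1+p)n_1+n_2],\\
\nu&=\langle b^\dagger b\rangle=\eta_{det}\,p\,(1+n_1),\\
\delta&=|\langle ab\rangle|^2/\nu=\eta(1+p)(1+n_1).
\end{aligned} \tag{2}$$

We also define the effective microwave loss

$$\ell=1+m-\delta=1-\eta+\eta n_2. \tag{3}$$

Late noise is the worst case. To see this, attenuate both modes with transmissivity $1/(1+n_1)$ and add $\eta n_{th}n_1/(1+n_1)$ noise quanta to $a$. These local operations turn Eq. (2) into its form for $n_1=0$, $n_2=n_{th}$. Any performance achieved with late noise is therefore achievable for every split.

### C. Local operations

We assume that the two transducers of a channel are identical and phase locked, and we neglect dark counts. Local gates, measurements and routing within a module are taken to be ideal and instantaneous. Ref. [1] likewise neglects gate times, and Ref. [4] assumes ideal gates and measurements. Section IV E gives margins for some imperfections.

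Our protocol has one additional hardware requirement. Each microwave output is captured in a linear cavity with an ancilla qubit, with the capture efficiency included in $\eta$. Cavity capture and photon-number-selective qubit transitions are established techniques [5].

## III. State-of-the-art in heralded links

Single-click TMS links descend from the DLCZ protocol [6]. Krastanov et al. [7] adapted it to transducers and suppressed multiphoton states by red-detuned pumping or by anharmonicity. They observed that the remaining errors are biased, so that one bilateral CNOT check suppresses them quadratically. Their calculation neglects pump-induced microwave excitations. Zhong et al. [8] proposed a parity check on two absorbing qubits for time-bin photon pairs. These two works are the closest precursors of our protocol.

In the link analyses known to us that include thermal noise, the two-herald infidelity is first order in that noise. Ref. [1] gives $2n_{th}$ for two-photon TMS and $6n_{th}/\eta$ for two-photon upconversion. Dirnegger et al. [4] combine upconversion with extreme-photon-loss (EPL) distillation [9, 10], and reach 99.7% fidelity at an input-referred noise $N_{add}=10^{-3}$. In the memory-assisted link of Raskop et al. [11], both heralds are genuine with probability $(1+N_{add})^{-2}$. For comparison, a recent integrated transducer has $N_{add}=0.13$ [12].

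Several of our tools are standard. Projection onto at most one excitation per node is used to verify DLCZ entanglement [13]. We also use known distillation circuits [9, 10, 14] and the known benefit of pooling heralded channels [15]. Our contributions are the exact state after a physical number check, the resulting noise law, and the upper and lower bounds on link cost.

## IV. Quantum link generation

### A. Heralding with a number veto

Both transducers of a channel are pulsed. If exactly one detector clicks, each module measures whether its cavity holds at least two photons, without distinguishing zero from one. The attempt is discarded if either answer is yes. We call this step the *veto*.

Let $\Psi^\pm$ be the projectors onto $(|10\rangle\pm|01\rangle)/\sqrt2$. After a phase correction that depends on which detector clicked, the unnormalized surviving state is exactly

$$\rho=g\,\big[\,w_+\Psi^++w_-\Psi^-+w_0|00\rangle\langle00|+w_2|11\rangle\langle11|\,\big], \tag{4}$$

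$$w_+=1+\kappa\mu,\qquad w_-=\kappa\mu,\qquad w_0=\kappa,\qquad w_2=\tfrac12(\lambda+\mu)+\kappa\mu^2. \tag{5}$$

With $D=1+m+\nu\ell$, the parameters are

$$\lambda=\frac{m}{1+m},\quad \mu=1-\frac{1+\nu}{D},\quad \kappa=\frac{\ell(1+m)}{\delta},\quad g=\frac{2\nu\delta}{(1+m)^2D^2}. \tag{6}$$

An attempt succeeds with probability $h=gW$, where $W=w_++w_-+w_0+w_2$.

*Derivation.* Define $a_\pm=(a_A\pm a_B)/\sqrt2$ and $b_\pm=(b_A\pm b_B)/\sqrt2$. The two sources are identical and Gaussian, so $(a_+,b_+)$ and $(a_-,b_-)$ are independent and each has the moments (2). The detectors measure $b_+$ and $b_-$.

The Husimi function of one such pair is Gaussian, with covariance determinant $(1+m)(1+\nu)-\nu\delta=D$. Setting its optical argument to zero gives the Husimi function $e^{-(1+\nu)|\alpha|^2/D}/(\pi D)$ of the unnormalized no-click state. That state is therefore $\sum_k(\mu^k/D)|k\rangle\langle k|$. The click state is the thermal marginal $\sum_j\lambda^j|j\rangle\langle j|/(1+m)$ minus the no-click state.

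From Eq. (6),

$$\lambda-\mu=\frac{\nu\delta}{(1+m)D}>0,\qquad 1-\frac{1+m}{D}=\kappa(\lambda-\mu).$$

A click in $b_+$ alone thus leaves a mixture of Fock states $|j,k\rangle_\pm$ of $a_+,a_-$, with weights $(g/2)W_{jk}$, where

$$W_{jk}=\left[\frac{\lambda^j-\mu^j}{\lambda-\mu}+\kappa\mu^j\right]\mu^k. \tag{7}$$

The veto acts on these states as follows.

- It accepts $|0,0\rangle_\pm$, $|1,0\rangle_\pm$ and $|0,1\rangle_\pm$, which gives $w_0$, $w_+$ and $w_-$.
- It maps each of $|2,0\rangle_\pm$ and $|0,2\rangle_\pm$ to $|11\rangle$ with probability 1/2, so $w_2=(W_{20}+W_{02})/2$.
- It rejects $|1,1\rangle_\pm=(|20\rangle-|02\rangle)/\sqrt2$ and all states with three or more photons.

A click in $b_-$ gives the same state up to $a_B\to-a_B$. Adding the two cases yields Eq. (4).

The bit-flip weights $w_0$ and $w_2$ are first order in loss and noise respectively. The phase-flip weight $w_-$ is of the order of their product.

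The veto is essential for this. Suppose that a receiver instead absorbed one of two photons and discarded the other. The rejected two-photon weight, $w_2+\mu w_+$, would become an equal mixture of $\Psi^+$ and $\Psi^-$. At weak pumping this adds about $\eta n_{th}$ to $w_-$. Two heralds would then have a phase error of about $2\eta n_{th}$, close to the $2n_{th}$ of Ref. [1].

### B. Suppressing thermal noise with two heralds

Take two surviving pairs. Each module applies a CNOT between its two qubits and measures the target, and the control pair is kept if both results are 1. This is the EPL circuit [9, 10], which selects one excitation per module. The pairs may come from any two channels, so the rate of a large bank is linear in $\eta_{det}\,p$ at low efficiency.

We will show that the fidelity $F_2$ of the kept pair obeys, for any timing of the noise,

$$\boxed{\;1-F_2\;\le\;\frac{6\,\ell m}{\delta}\;\le\;6\,(1-\eta+\eta n_{th})\,(p+n_{th}).\;} \tag{8}$$

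*Derivation.* Two single-excitation inputs pass with probability 1/2, and their signs multiply. The only other inputs that pass are one $|00\rangle$ together with one $|11\rangle$, in either order. The output is therefore Bell diagonal, with weights

$$\tfrac12(w_+^2+w_-^2),\qquad w_+w_-,\qquad w_0w_2,\qquad w_0w_2. \tag{9}$$

The first weight belongs to the target state. The success probability is the sum of the four divided by $W^2$.

Since $0\le\mu\le\lambda$, Eq. (5) gives $w_+w_-\le w_0w_2\le\kappa\lambda w_+$. Writing $\chi=w_0w_2/w_+^2$, we find

$$\frac{1-F_2}{F_2}\le6\chi\le6\kappa\lambda=\frac{6\ell m}{\delta}. \tag{10}$$

Equation (2) gives $m/\delta\le p+n_{th}$, and Eq. (3) gives $\ell\le1-\eta+\eta n_{th}$. This proves Eq. (8).

For Transducer 2 in the weak-pump limit, the infidelity is below 0.36%. The two-photon protocols of Ref. [1] have thermal infidelities of 2% and 6.3%. Using $N_{add}=n_{th}/\eta$ [12], we obtain 99.6% at ten times the noise for which Ref. [4] reports 99.7%.

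*Near-optimality.* Any processing of two copies of $\rho$ by local operations and classical communication, with arbitrary postselection, has

$$\frac{1-F}{F}\ge\min\{1,4\chi\}. \tag{11}$$

For $\chi\le1/4$, the EPL circuit is therefore optimal to within a factor of 3/2.

We prove this with the projective-robustness argument of Regula [16]. Let $\Omega=w_+/(2\sqrt{w_0w_2}+w_-)$. If $\Omega\le1$, then $\rho$ has a positive partial transpose and is separable [17], so $F\le1/2$. Otherwise, form $\sigma$ from $\rho$ by multiplying $w_0$, $w_-$ and $w_2$ by $\Omega$. Its partial transpose is positive because $(w_+-\Omega w_-)^2/4=\Omega^2w_0w_2$. Thus $\sigma$ is separable and $\rho\le\sigma\le\Omega\rho$.

Let $\Lambda$ be the accepted branch of the protocol. The operator $\Lambda(\sigma^{\otimes2})$ is separable, so at most half of its trace lies on $\Psi^+$. Hence

$$\begin{aligned}
\mathrm{Tr}[\Psi^+\Lambda(\rho^{\otimes2})]&\le\mathrm{Tr}[\Psi^+\Lambda(\sigma^{\otimes2})]\le\mathrm{Tr}[(1-\Psi^+)\Lambda(\sigma^{\otimes2})]\\
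&\le\Omega^2\,\mathrm{Tr}[(1-\Psi^+)\Lambda(\rho^{\otimes2})].
\end{aligned}$$

Since $\Omega^{-2}\ge4\chi$, Eq. (11) follows.

*Large noise.* For purely early noise and $p\to0$, we have $\mu\to\lambda$, and Eq. (9) becomes

$$F_2=\frac{1+2\xi(1+\xi)}{1+8\xi(1+\xi)},\qquad \xi=\frac{(1-\eta)\,n_{th}}{1+n_{th}}. \tag{12}$$

This exceeds 1/2 whenever $\xi<(\sqrt2-1)/2$. If $\eta\ge(3-\sqrt2)/2\approx0.793$, a sufficiently weak pump therefore yields distillable entanglement at *every* initial occupation, although the rate falls as the occupation becomes large. This statement does not extend to late noise.

### C. Boosting fidelity with entanglement distillation

The lowest costs that we find use the full pump strength and two checks.

*Parity check.* Applying $X\otimes X$ with probability 1/2 makes $\rho$ Bell diagonal, with weight $(w_0+w_2)/2$ on each bit-flipped Bell state. We then use the bilateral CNOT and accept whenever the two results agree [9]. This happens when both inputs or neither input carries a bit flip, and the phase flips add modulo two. The output weights are

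$$w_+^2+w_-^2,\qquad 2w_+w_-,\qquad \tfrac12(w_0+w_2)^2,\qquad \tfrac12(w_0+w_2)^2. \tag{13}$$

The success probability $s_1$ is their sum divided by $W^2$. All three errors are still second order, and the yield is about twice that of the EPL circuit.

*Block check.* Relabel the target state as $(|00\rangle+|11\rangle)/\sqrt2$. Take an even number $M\ge4$ of independent Bell-diagonal pairs. Suppose that their $X$, $Y$ and $Z$ error probabilities, divided by the probability of no error, are at most $x$, $y$ and $z$. Local Clifford gates permute these errors, and we choose $y$ to be the smallest.

Both modules measure $X^{\otimes M}$ and $Z^{\otimes M}$. If their results agree, they decode $M-2$ pairs [14]. With $t=x+y+z$, the success probability $s_2$ and the error $\epsilon$ of each output satisfy

$$s_2\ge(1+t)^{-M}, \tag{14}$$

$$\frac{\epsilon}{1-\epsilon}\le(M-2)(2x^2+3y^2+2z^2)+M(M-1)(M-2)\,xyz+\binom M4t^4(1+t)^{M-4}. \tag{15}$$

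Equation (14) bounds the probability that no input has an error. For Eq. (15), we count accepted errors relative to that event. Output $j$ has logical operators $X_jX_{M-1}$ and $Z_jZ_M$.

- No single error is accepted.
- An accepted double error is $XX$, $ZZ$ or $YY$. It corrupts output $j$ for $2(M-2)$, $2(M-2)$ or $3(M-2)$ placements respectively.
- An accepted triple error contains one Pauli error of each type, and has $M(M-1)(M-2)$ placements.
- All larger errors have total weight at most $\sum_{k\ge4}\binom Mk t^k\le\binom M4t^4(1+t)^{M-4}$.

### D. On-demand entanglement generation

All $N$ channels are pulsed once, so $t_{del}=t_{rep}$. The surviving pairs are grouped in twos for the parity check, and its outputs in groups of $M$ for the block check. The $Y$ final pairs are assigned at random to the $L$ links, and any surplus is discarded. Each link then has

$$1-F\le\epsilon+\frac{S}{2L},\qquad S=\mathbb E\,[\max(L-Y,0)]. \tag{16}$$

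For every $\tau>0$, the mean shortfall obeys

$$S\le\frac{\exp[\tau L-Nh(1-\phi_1)]}{e\,\tau\,\phi_1\,\phi_2^{\,M-1}}, \tag{17}$$

$$\phi_2=\big(1-s_2+s_2e^{-\tau(M-2)}\big)^{1/M},\qquad \phi_1=(1-s_1+s_1\phi_2)^{1/2}.$$

If the block check is omitted, set $\phi_2=e^{-\tau}$ and drop the factor $\phi_2^{M-1}$.

*Derivation.* Consider a stage that divides $K$ inputs into groups of $u$. Each group independently returns $u'$ outputs with probability at least $s$. For $0\le\theta\le1$, the number of outputs $K'$ satisfies

$$\mathbb E[\theta^{K'}\,|\,K]\le\phi^{\,u\lfloor K/u\rfloor}\le\phi^{\,K-u+1},\qquad \phi=(1-s+s\theta^{u'})^{1/u}. \tag{18}$$

Apply this to the block check with $\theta=e^{-\tau}$, and then to the parity check with $\theta=\phi_2$. The number of surviving heralds is binomial, so its generating function at $\phi_1$ is at most $e^{-Nh(1-\phi_1)}$. The inequality $\max(r,0)\le e^{\tau r}/(e\tau)$ then gives Eq. (17). The argument remains valid with lower bounds in place of $h$, $s_1$ and $s_2$.

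### E. Example link configurations with transducers

**Table II.** Evaluation of Eqs. (2)–(6) and of the first check, Eq. (9) or (13).

| | Transducer 2, late noise | Transducer 1, early noise | Transducer 1, late noise |
|---|---|---|---|
| $m$ | 0.1045 | 0.0888 | 0.0880 |
| $\nu$ | 0.05 | 0.0055 | 0.005 |
| $\ell$ | 0.0595 | 0.2 | 0.28 |
| $\lambda$ | 0.09461 | 0.08156 | 0.08088 |
| $\mu$ | 0.05190 | 0.07744 | 0.07747 |
| $w_0$ | 0.06289 | 0.24500 | 0.37703 |
| $w_-$ | 0.003264 | 0.018973 | 0.029210 |
| $w_2$ | 0.07342 | 0.08097 | 0.08144 |
| $h\ge$ | 0.0798 | 0.00946 | 0.00872 |
| First check | parity | parity | EPL |
| $s_1\ge$ | 0.789 | 0.636 | 0.270 |
| $x=z\le$ | 0.00924 | 0.0512 | 0.0580 |
| $y\le$ | 0.00651 | 0.0373 | 0.0568 |

For Transducer 2 we use the worst case of late noise. The parity check alone leaves $\epsilon\le0.0244$. A block check with $M=4$ gives $\epsilon\le9.52\times10^{-4}$ and $s_2\ge0.905$. With $M=6$ it gives $\epsilon\le1.95\times10^{-3}$ and $s_2\ge0.862$.

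*A single link.* Take $N=250$, and let $Y_1$ be the number of pairs that pass the parity check. If $Y_1\ge5$, run one block with $M=4$ and keep a fifth pair as a fallback. Otherwise deliver a parity-checked pair if one exists.

Equation (18) with $\theta=0.4$ and Markov's inequality give $\Pr(Y_1\le4)\le0.227$. With $\theta=0$ it gives $\Pr(Y_1=0)\le5\times10^{-5}$. Therefore

$$1-F\le0.00096+0.0244\,(0.095+0.227)+0.00003<0.009.$$

This link exceeds 99% fidelity with 250 transducers in 1 µs. Ref. [1] needs 320 transducers and 15 µs, which is 19 times the cost.

*A bank of links.* Sharing channels between links averages out the fluctuations and lowers the cost further. Table III evaluates Eqs. (16) and (17) for $L=32$. Example C reduces the cost of a 99% link by a factor of 61. Example D has one tenth of the infidelity of Ref. [1] at less than one fortieth of the cost.

**Table III.** On-demand delivery of 32 pairs every microsecond with Transducer 2. The last two rows scale the cheaper configuration of Ref. [1] to this task, using that work's parallelization rule.

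| Example | $N$ | $M$ | $\tau$ | $\phi_2$ | $\phi_1$ | $S\le$ | $F$ | $C$ |
|---|---|---|---|---|---|---|---|---|
| A | 1,000 | none | 0.2 | 0.81873 | 0.92573 | 3.20 | ≥ 0.925 | 31.3 |
| B | 1,200 | none | 0.4 | 0.67032 | 0.86016 | 0.60 | ≥ 0.966 | 37.5 |
| C | 2,500 | 6 | 0.3 | 0.85752 | 0.94212 | 0.41 | ≥ 0.991 | 78.1 |
| D | 3,500 | 4 | 0.7 | 0.75104 | 0.89642 | 0.0021 | ≥ 0.999 | 109.4 |
| E (added dephasing) | 3,200 | 4 | 0.3 | 0.88836 | 0.95494 | 0.28 | ≥ 0.991 | 100 |
| Ref. [1] | 9,600 | | | | | | 0.91 | 300 |
| Ref. [1], distilled | 153,600 | | | | | | 0.99 | 4,800 |

*Imperfections.* Example E adds a phase flip of probability 1% to every heralded pair. This can represent imperfect interference, dephasing during the veto, or the phase errors from missed double excitations. It moves weight 0.01 from $w_+$ to $w_-$ and leaves $h$ and $s_1$ unchanged. We then have $x=y\le0.00942$ and $z\le0.0268$, so $\epsilon\le0.0039$ and $s_2\ge0.836$. The saving is still a factor of 48.

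Faults in the last circuit are not removed by any later check. If they occur with total probability $f$ per block, the acceptance probability is at least $(1-f)s_2$, and $\epsilon$ grows by at most $f/[(1-f)s_2]$. For $f=0.7\%$, Example D has $\epsilon\le0.0088$ and $S\le0.003$, and so remains above 99%.

*Transducer 1.* Ref. [1] uses this device only for an on-demand fidelity of about 55%. We follow the first check in Table II by two block checks, with $M=4$ and then $M=6$. Between them we twirl each pair so that $x=y=z$. We also send outputs of the same block to different blocks, so that the inputs of each block are independent.

For early noise, the right side of Eq. (15) is at most 0.0321 after the first block and 0.0034 after the second. The success probabilities are $s_2\ge0.592$ and $s_3\ge0.827$. For late noise, the corresponding values are 0.0518, 0.0091, 0.528 and 0.738.

By the law of large numbers, the on-demand cost as $L\to\infty$ is

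$$C=\frac{2}{hs_1}\cdot\frac{2}{s_2}\cdot\frac{3}{2s_3}.$$

This is below 2,100 at $F\ge0.996$ for early noise, and below 6,600 at $F\ge0.990$ for late noise. These costs require a very large bank. They are nevertheless comparable to the 4,800–6,400 that Ref. [1] needs with a device ten times more efficient and ten times less noisy.

### F. Minimum link cost

Consider any protocol in which initially unentangled modules communicate classically and send light to a midpoint. The midpoint uses passive linear optics and photon counting, with vacuum in unused ports. Local operations and memories in the modules are unrestricted, and all settings may be adaptive.

Suppose that each pulse of each transducer contributes on average at most $\bar\nu$ photons after losses. If the mean delivered infidelity is $\varepsilon$, then

$$C\ge\frac{1-H_2(\varepsilon)-\varepsilon\log_23}{2\bar\nu}, \tag{19}$$

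where $H_2$ is the binary entropy. Related bounds on entanglement from linear optics appear in Ref. [18].

*Derivation.* Assign the loss $\eta_{det}$ to the modules. Refine the measurement record until every midpoint output is counted and every discarded system is measured. For a fixed record, each module and its emitted light are described by a vector, and the joint vector is the product of the two.

A record with $k$ photons applies $k$ linear annihilation operators to this product, followed by a vacuum projection. Each annihilation operator is a sum of one term for each module, and the projection is a product. The output therefore has Schmidt rank at most $2^k$.

The coherent information $-S(A|B)$ is convex, so for the delivered state it is at most $\mathbb E[k]\le2\bar\nu CL$. By strong subadditivity, it is at least the sum of the coherent informations of the $L$ pairs. By convexity, twirling a pair into a Werner state cannot increase its coherent information. Pair $i$ thus contributes at least $1-H_2(\varepsilon_i)-\varepsilon_i\log_23$, and concavity of $H_2$ gives Eq. (19).

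Both TMS and upconversion of at most one microwave photon per pulse satisfy $\bar\nu\le\eta_{det}\,p\,(1+n_{th})$. For Transducer 2 this is 0.0505, so $F\ge0.99$ requires $C\ge8.9$. The bound does not cover midpoints with quantum memories.

### G. Summary

The veto leaves only bit flips at first order, and one check removes them. A block check and a shared bank then give on-demand links above 99% fidelity. For Transducer 2, the cost in Ref. [1] is more than 500 times the bound (19), whereas Example C is within a factor of nine of it.

## V. Architectures: lattice surgery

Ref. [1] considers a 1,000-qubit processor whose seam needs about 32 pairs in every 1 µs cycle. Seam errors of about 10% are tolerable [19]. That work finds that 91% fidelity takes roughly 10,000 transducers and as many communication qubits, ten times the size of the processor.

Example A meets the same rate and fidelity requirement with 1,000 channels. Example B uses 1,200 channels to bring the link error to about one third of the threshold, and Example C uses 2,500 to bring it below one tenth. All of these are well within the 10,000 transducers per cryostat that Ref. [1] regards as feasible. The modules also know which pairs are missing, so a decoder could treat those links as erasures.

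The link hardware remains substantial, since every channel needs a cavity and an ancilla. We have not computed logical error rates, which will depend on how the routing and checks are scheduled.

## VI. Conclusion and outlook

Thermal noise in a transducer need not limit a two-herald link at first order. Once double excitations are rejected, an error survives only if two faults coincide. Combined with pooling and error detection, this lowers the cost of an on-demand 99% link from 4,800 pulses to 250 for an isolated link, and to 79 for a lattice-surgery seam.

Three practical steps remain. First, the veto must be integrated with efficient microwave capture, because Eq. (8) makes microwave loss as important as thermal occupation. Second, $n_{th}$ must include all heating up to the moment of extraction, and delayed heating is still large in present devices [12]. Third, routing and local checks take finite time. They must be pipelined to sustain a microsecond cycle, which adds qubits and decoherence that our cost does not count.

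## References

1. M. J. Weaver, G. Arnold, H. Weaver, S. Gröblacher and R. Stockill, *Scalable quantum computing with optical links*, arXiv:2505.00542.
2. P. C. Humphreys et al., Nature **558**, 268 (2018).
3. S. Meesala et al., Phys. Rev. X **14**, 031055 (2024).
4. N. Dirnegger et al., *Distilled remote entanglement between superconducting qubits across optical channels*, arXiv:2503.10842.
5. C. J. Axline et al., Nat. Phys. **14**, 705 (2018); D. I. Schuster et al., Nature **445**, 515 (2007).
6. L.-M. Duan, M. D. Lukin, J. I. Cirac and P. Zoller, Nature **414**, 413 (2001).
7. S. Krastanov et al., Phys. Rev. Lett. **127**, 040503 (2021).
8. C. Zhong et al., Phys. Rev. Lett. **124**, 010511 (2020).
9. C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).
10. E. T. Campbell and S. C. Benjamin, Phys. Rev. Lett. **101**, 130502 (2008); N. H. Nickerson, J. F. Fitzsimons and S. C. Benjamin, Phys. Rev. X **4**, 041041 (2014).
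11. J. Raskop et al., *Single-atom-based asynchronous photonic interconnect for scalable modular quantum computing*, arXiv:2609.21961.
12. G. Arnold et al., *Low-noise, high efficiency microwave-to-optics quantum transduction*, arXiv:2612.12646.
13. C. W. Chou et al., Nature **438**, 828 (2005).
14. A. W. Leung and P. W. Shor, Quantum Inf. Comput. **8**, 311 (2008); C. A. Pattison et al., *Fast quantum interconnects via constant-rate entanglement distillation*, arXiv:2408.15936.
15. O. A. Collins, S. D. Jenkins, A. Kuzmich and T. A. B. Kennedy, Phys. Rev. Lett. **98**, 060502 (2007).
16. B. Regula, Phys. Rev. Lett. **128**, 110505 (2022).
17. M. Horodecki, P. Horodecki and R. Horodecki, Phys. Lett. A **223**, 1 (1996).
18. L. Lamata, J. J. García-Ripoll and J. I. Cirac, arXiv:quant-ph/0608158; S. Stanisic, N. Linden, A. Montanaro and P. S. Turner, arXiv:1702.05209.
19. J. Ramette, J. Sinclair, N. P. Breuckmann and V. Vuletić, npj Quantum Inf. **10**, 58 (2024).
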